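\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the algebraic inverse theorem for the\\
quadratic Littlewood--Offord problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a quadratic polynomial with bounded coefficients, evaluated at $n$
independent random signs. What must $f$ look like if some value is unusually
likely? Kwan and Sauermann showed, for $r\ge3$, that a point probability much
larger than $n^{-r/(r+2)}$ forces $f$ to be close to a quadratic form of rank
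less than $r$. We give a short, elementary proof of both versions of their
theorem, over $\CC$, $\RR$ and $\QQ$, with a smaller logarithmic factor. The
proof is organised around one quantity, the sum of the squared $r\times r$
minors of the coefficient matrix.
\end{abstract}

\section{Introduction}

Let $\xi=(\xi_1,\dots,\xi_n)$ be a uniformly random vector in $\{-1,1\}^n$. The
Littlewood--Offord problem is to bound the probability that a linear form in
$\xi$ takes a given value. Sharpening an estimate of Littlewood and
Offord~\cite{LO43}, Erd\H{o}s~\cite{Erd45} showed that this probability is
$O(1/\sqrt n)$ when no coefficient vanishes. The same question for a quadratic
polynomial $f$ came to prominence through the work of Costello, Tao and
Vu~\cite{CTV06} on random symmetric matrices. The bound $O(1/\sqrt n)$ is now
known whenever a positive proportion of the top-degree coefficients are nonzero:
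see \cite{KS25} for degree two and \cite{Gre26} for every fixed degree.

Although $(\xi_1+\dots+\xi_n)^2$ attains this bound, a quadratic polynomial
without special structure ought to have point probabilities no larger than
about $1/n$. Costello~\cite{Cos13} conjectured that the only exceptions are the
polynomials that nearly factorise, and Nguyen~\cite{Ngu12} obtained a rough
description of the polynomials with a point probability of size $n^{-O(1)}$.
Kwan and Sauermann~\cite{KS20} proved that point probabilities well above $1/n$
are always explained by low rank. (The \emph{rank} of a quadratic form $x^TQx$,
with $Q$ symmetric, is the rank of $Q$.) The purpose of this paper is to give a
much shorter proof of their result, in the following slightly stronger form.

\begin{thm}\label{thm:L1}
Given $\FF\in\{\CC,\RR,\QQ\}$, an integer $r\ge3$ and $0<\eps\le1$, there is
$C=C(r,\eps)$ with the following property. Let $n\ge2$, and let
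$f\in\FF[x_1,\dots,x_n]$ be a quadratic polynomial with no coefficient exceeding
$1$ in absolute value. If
\begin{equation}\label{eq:hyp}
\sup_{x\in\FF}\Pr(f(\xi)=x)\ge C\left(\frac{\log n}{n}\right)^{r/(r+2)},
\end{equation}
then for some quadratic form $h\in\FF[x_1,\dots,x_n]$ of rank less than $r$, the
absolute values of the coefficients of $f-h$ add up to at most $\eps n^2$.
\end{thm}

The second version measures closeness by counting coefficients.

\begin{thm}\label{thm:edit}
Given $\FF$, $r$ and $\eps$ as above and a finite set $S\subseteq\FF$, there is
$C=C(r,\eps,S)$ with the following property. Let $n\ge2$, and let
$f\in\FF[x_1,\dots,x_n]$ be a quadratic polynomial with all its degree-$2$
coefficients in $S$. If \eqref{eq:hyp} holds, then for some quadratic form
$h\in\FF[x_1,\dots,x_n]$ of rank less than $r$, at most $\eps n^2$ coefficients
of $f-h$ are nonzero.
\end{thm}

These statements imply \cite[Theorems~1.1 and~1.2]{KS20}, which have the same
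power of $n$ but the factor $(\log n)^{r/2}$ in place of $(\log n)^{r/(r+2)}$.

Two later papers are closely related. Jin, Kwan, Sauermann and Wang~\cite{JKSW}
proved analogues of Theorem~\ref{thm:edit} for arbitrary coefficients, with
thresholds $n^{-1+2/k}$ for $r=2k^2$, and $n^{-13/24+o(1)}$ for $r=3$ over
$\CC$. These exponents are weaker, so their results do not recover the theorems
above. Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} proved a sharp counterpart
for Gaussian variables, and settled the question on Ramsey graphs to which
Theorem~\ref{thm:edit} was first applied.

\subsection{Outline of the paper and the proof}

For a matrix $A$, write $A[I,J]$ for the submatrix with row set $I$ and column
set $J$, and put
\[
\Delta_k(A)=\sum_{|I|=|J|=k}\bigl|\det A[I,J]\bigr|^2 .
\]
The \emph{coefficient matrix} of a quadratic polynomial $f$ is the symmetric
matrix $A$ with zero diagonal whose $(i,j)$-entry, for $i\ne j$, is the
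coefficient of $x_ix_j$. The proof is a dichotomy according to whether
$\Delta_r(A)$ has order $n^{2r}$.

In Section~\ref{sec:key} we show that if it does, and $f$ is real, then the
point probabilities of $f(\xi)$ are small. As in \cite{KS20}, we decouple the
characteristic function and arrive at a product of cosines. There, the product
is analysed using Hal\'asz' multidimensional Littlewood--Offord
theorem~\cite{Hal77}, a net argument and a union bound over lattice points. We
instead freeze so many variables that the angles are all likely to be small. The
inequality $\cos u\le e^{-u^2/2}$, used twice, then leaves a Gaussian integral.
Its value is given by a determinant, and $\Delta_r$ is a coefficient in the
expansion of that determinant. Section~\ref{sec:complex} extends the bound to
complex $f$, and Section~\ref{sec:deduce} deduces the two theorems.

The other half of the dichotomy, proved in Section~\ref{sec:matrix}, is that a
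symmetric matrix with small $\Delta_r$ is close to a symmetric matrix of rank
less than $r$. We get a low-rank approximation by summing the Schur complement
formula over all minors, and then make it symmetric in one step. This replaces
the theory of robust linear independence and the multi-stage construction in
\cite[Sections~6 and~7]{KS20}.

Apart from textbook linear algebra and calculus, we use only the standard tail
bound
\begin{equation}\label{eq:tail}
\Pr\Bigl(\Bigl|\sum_j c_j\zeta_j\Bigr|>1\Bigr)\le2e^{-1/(2\sigma^2)}
\qquad\text{if }\sum_jc_j^2\le\sigma^2,
\end{equation}
where the $c_j$ are real and the $\zeta_j$ are independent uniform signs
(Hoeffding's inequality) or independent standard Gaussians.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\ii=\sqrt{-1}$, and logarithms are natural.
Matrix norms are entrywise, so $\|A\|_2$ is the Frobenius norm and
$\|A\|_\infty$ is the largest absolute value of an entry. The number of nonzero
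entries of $A$ is $\|A\|_0$. Real parts of matrices and polynomials are taken
coefficient by coefficient, and the empty matrix has determinant $1$. In
Sections~\ref{sec:key} and~\ref{sec:complex}, implicit constants depend only on
$r$ and $\delta$.

\section{An anti-concentration inequality in terms of minors}\label{sec:key}

The aim of this section is the following estimate.

\begin{lem}\label{lem:key}
Fix an integer $r\ge3$ and $\delta>0$. Let $f$ be a real quadratic polynomial in
$n\ge2$ variables whose coefficient matrix satisfies $\|A\|_\infty\le1$ and
$\Delta_r(A)\ge\delta n^{2r}$. Then
\[
\sup_x\Pr(f(\xi)=x)=O\bigl((\log n/n)^{r/(r+2)}\bigr).
\]
\end{lem}

We first bound the characteristic function in terms of any one off-diagonal
block of $A$. The proof opens with the Cauchy--Schwarz step used in
\cite{KS20,Ngu12}, which is a form of Weyl differencing and of G\"otze's
symmetrisation inequality~\cite{Got79}. The ideas of following this step by a
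comparison with Gaussians, and of using fewer variables at higher frequencies,
are familiar from work on the central limit theorem for quadratic forms; see for
example \cite{BG97,Yur82}.

\begin{lem}\label{lem:gauss}
Let $f$ be a real quadratic polynomial whose coefficient matrix satisfies
$\|A\|_\infty\le1$. Let $U,V\subseteq[n]$ be disjoint sets of size $m\ge1$, and
let $M=A[U,V]$. Then for every $t>0$,
\[
\bigl|\E e^{\ii tf(\xi)}\bigr|^2\le
\det\bigl(\Id+2t^2MM^T\bigr)^{-1/2}+4me^{-1/(4t^2m)}.
\]
\end{lem}

\begin{proof}
It suffices to prove the bound conditionally on each outcome of the variables
outside $U\cup V$. Writing $\xi_U$ and $\xi_V$ for the two remaining groups of
variables, we then have $f(\xi)=\xi_U^TM\xi_V+f_1(\xi_U)+f_2(\xi_V)$ for some
real functions $f_1,f_2$. Let $\xi_V'$ be a copy of $\xi_V$ and let $g\in\RR^U$
be a standard Gaussian vector, with $\xi,\xi_V',g$ independent, and put
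\[
u=tM(\xi_V-\xi_V'),\qquad v=tM^Tg.
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\bigl|\E e^{\ii tf(\xi)}\bigr|^2
&\le\E_{\xi_U}\Bigl|\E_{\xi_V}e^{\ii t(\xi_U^TM\xi_V+f_2(\xi_V))}\Bigr|^2\\
&=\E_{\xi_V,\xi_V'}\Bigl[e^{\ii t(f_2(\xi_V)-f_2(\xi_V'))}\,
\E_{\xi_U}e^{\ii\langle\xi_U,u\rangle}\Bigr]
\le\E\prod_{j\in U}|\cos u_j|.
\end{align*}
Let $\rho=2me^{-1/(4t^2m)}$. By \eqref{eq:tail} with $\sigma^2=2t^2m$ and a
union bound, each of the events $\|u\|_\infty>1$ and $\|v\|_\infty>1$ has
probability at most $\rho$. Since $|\cos s|\le e^{-s^2/2}$ for $|s|\le1$, it
follows that
\[
\E\prod_{j\in U}|\cos u_j|\le\E e^{-\|u\|_2^2/2}+\rho,
\qquad
\E\prod_{j\in V}\cos^2v_j\le\E e^{-\|v\|_2^2}+\rho .
\]
These two inequalities can be chained, because
\[
\E e^{-\|u\|_2^2/2}=\E e^{\ii\langle g,u\rangle}
=\E e^{\ii\langle v,\xi_V-\xi_V'\rangle}=\E\prod_{j\in V}\cos^2v_j .
\]
Thus $|\E e^{\ii tf(\xi)}|^2\le\E e^{-\|v\|_2^2}+2\rho$. Finally, if $\lambda_j$
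are the eigenvalues of $MM^T$, then rotation invariance of $g$ gives
$\E e^{-\|v\|_2^2}=\prod_j\E e^{-t^2\lambda_jg_j^2}
=\prod_j(1+2t^2\lambda_j)^{-1/2}$.
\end{proof}

A suitable block, of any size we like, can be found by sampling.

\begin{lem}\label{lem:sample}
Let $A$ be as in Lemma~\ref{lem:key}, with $n$ sufficiently large in terms of
$r$ and $\delta$. For every integer $m$ with $2r\le m\le n/2$, there are
disjoint sets $U,V\subseteq[n]$ of size $m$ such that
$\Delta_r(A[U,V])\ge(\delta/2)(m/2)^{2r}$.
\end{lem}

\begin{proof}
The pairs $(I,J)$ with $I\cap J\neq\emptyset$ contribute at most
$(r!)^2n^{2r-1}$ to $\Delta_r(A)$, so the disjoint pairs contribute at least
$(\delta/2)n^{2r}$. Choose disjoint $m$-sets $U,V$ uniformly at random. For
disjoint $r$-sets $I$ and $J$,
\[
\Pr(I\subseteq U,\ J\subseteq V)
=\frac{\bigl(m(m-1)\cdots(m-r+1)\bigr)^2}{n(n-1)\cdots(n-2r+1)}
\ge\left(\frac m{2n}\right)^{2r}.
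\]
Hence $\E\Delta_r(A[U,V])\ge(\delta/2)(m/2)^{2r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We may assume that $n$ is large. Put $p=(\log n/n)^{r/(r+2)}$ and $T=1/(pn)$, so
that $T\log n=p^{2/r}$. Given $0<t\le T$, let
\[
m=\left\lfloor\min\left\{\frac n2,\ \frac1{12t^2\log n}\right\}\right\rfloor .
\]
Then $m\ge2r$, because $T^2\log n\to0$. Moreover,
\[
\frac1{tm}=O\left(\frac1{tn}+t\log n\right)=O\left(\frac1{tn}+p^{2/r}\right),
\qquad
4me^{-1/(4t^2m)}\le\frac2{n^2}\le2p^2 .
\]
Let $M=A[U,V]$ be the block provided by Lemma~\ref{lem:sample}. Expanding in
principal minors of $MM^T$ and applying the Cauchy--Binet formula to each of
them, we obtain
\[
\det\bigl(\Id+2t^2MM^T\bigr)=\sum_{k=0}^m(2t^2)^k\Delta_k(M)
\ge(2t^2)^r\Delta_r(M)\ge2^{-r-1}\delta\,(tm)^{2r}.
\]
So Lemma~\ref{lem:gauss} gives $|\E e^{\ii tf(\xi)}|^2=O((tm)^{-r}+p^2)$, and
therefore
\begin{equation}\label{eq:char}
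\bigl|\E e^{\ii tf(\xi)}\bigr|=O\bigl((tn)^{-r/2}+p\bigr)
\qquad\text{for }0<t\le T.
\end{equation}

We finish in the manner of Esseen~\cite{Ess66}. The Fej\'er kernel
\[
\frac2T\int_0^T\Bigl(1-\frac tT\Bigr)\cos(ts)\,dt
=\left(\frac{\sin(Ts/2)}{Ts/2}\right)^2
\]
is nonnegative for all real $s$ and equals $1$ at $s=0$. Substitute
$s=f(\xi)-x$ and take expectations. Using the trivial bound for $t\le1/n$ and
\eqref{eq:char} for larger $t$, we get
\[
\Pr(f(\xi)=x)\le\frac2T\int_0^T\bigl|\E e^{\ii tf(\xi)}\bigr|\,dt
=O\left(\frac1{Tn}+\frac1T\int_{1/n}^\infty(tn)^{-r/2}\,dt+p\right).
\]
As $r\ge3$, the last integral is $O(1/n)$. Since $1/(Tn)=p$, the right-hand side
is $O(p)$.
\end{proof}

\section{From complex to real coefficients}\label{sec:complex}

To handle complex polynomials we rotate by a phase and take real parts. This
idea comes from \cite[Section~4]{KS20}, and for $\Delta_r$ it reduces to
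Parseval's identity.

\begin{lem}\label{lem:complex}
Lemma~\ref{lem:key} also holds for polynomials with complex coefficients.
\end{lem}

\begin{proof}
For $B\in\CC^{r\times r}$, the function
$\det\Re(e^{\ii\theta}B)=2^{-r}\det(e^{\ii\theta}B+e^{-\ii\theta}\overline B)$
is a trigonometric polynomial in $\theta$, in which $e^{\ii r\theta}$ has
coefficient $2^{-r}\det B$. Its mean square over $\theta\in[0,2\pi]$ is therefore
at least $4^{-r}|\det B|^2$. Summing over all $r\times r$ submatrices $B$ of $A$,
we find $\theta$ with $\Delta_r(\Re(e^{\ii\theta}A))\ge4^{-r}\delta n^{2r}$. Now
apply Lemma~\ref{lem:key} to the real polynomial $\Re(e^{\ii\theta}f)$, which
takes the value $\Re(e^{\ii\theta}x)$ at $\xi$ whenever $f(\xi)=x$.
\end{proof}

\section{Deducing the inverse theorems}\label{sec:deduce}

We need one more ingredient, whose proof is in the next section. A version of
part~(b), with nearly optimal dependence of $\delta$ on $\eps$, appears in
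\cite{JKSW}.

\begin{lem}\label{lem:close}
For every integer $r\ge1$ and $0<\eps\le1$ there is $\delta=\delta(r,\eps)>0$
with the following property. Let $\FF\in\{\CC,\RR,\QQ\}$, and let
$A\in\FF^{n\times n}$ be symmetric.
\begin{itemize}
\item[(a)] If $\Delta_r(A)<\delta n^{2r}$, then $\|A-H\|_1\le\eps n^2$ for some
symmetric $H\in\FF^{n\times n}$ of rank less than $r$.
\item[(b)] If $A$ has fewer than $\delta n^{2r}$ nonsingular $r\times r$
submatrices, then $\|A-H\|_0\le\eps n^2$ for some symmetric
$H\in\FF^{n\times n}$ of rank less than $r$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:L1} and~\ref{thm:edit}]
The left-hand side of \eqref{eq:hyp} is at most $1$, so by taking $C$ large we
may assume that $2n+1\le\eps n^2/2$. Let $A$ be the coefficient matrix of $f$.
Then $f=\frac12x^TAx+f_0$, where $f_0$ consists of the terms of $f$ in the $2n+1$
monomials $x_j^2$, $x_j$ and $1$. Let $\delta=\delta(r,\eps/2)$ be as in
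Lemma~\ref{lem:close}.

In the setting of Theorem~\ref{thm:L1}, for large $C$, Lemma~\ref{lem:complex}
and \eqref{eq:hyp} imply that $\Delta_r(A)<\delta n^{2r}$. Take $H$ from
Lemma~\ref{lem:close}(a) and put $h=\frac12x^THx$. The absolute values of the
coefficients of $f-h=\frac12x^T(A-H)x+f_0$ add up to at most
$\|A-H\|_1+2n+1\le\eps n^2$.

In the setting of Theorem~\ref{thm:edit}, after dividing $f$ and $S$ by a
positive integer depending only on $S$, we may assume that $\|A\|_\infty\le1$.
There are finitely many $r\times r$ matrices $B$ with entries in $S\cup\{0\}$,
so for some $\kappa=\kappa(r,S)>0$ all the nonsingular ones satisfy
$|\det B|^2\ge\kappa$. For large $C$, Lemma~\ref{lem:complex} and
\eqref{eq:hyp} imply that $\Delta_r(A)<\kappa\delta n^{2r}$, so $A$ has fewer
than $\delta n^{2r}$ nonsingular $r\times r$ submatrices. Take $H$ from
Lemma~\ref{lem:close}(b) and put $h=\frac12x^THx$. Then $f-h$ has at most
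$\|A-H\|_0+2n+1\le\eps n^2$ nonzero coefficients.
\end{proof}

\section{Finding a nearby symmetric matrix of low rank}\label{sec:matrix}

We begin by ignoring symmetry. To treat both parts of Lemma~\ref{lem:close} at
once, let $w$ be either of the two functions $w(z)=|z|^2$ and
$w(z)=\mathbf 1_{z\ne0}$. Both are multiplicative, with $w(0)=0$ and
$w(\pm1)=1$. Put
\[
W_k(A)=\sum_{|I|=|J|=k}w(\det A[I,J]).
\]
In particular, $W_1(A)$ is $\|A\|_2^2$ for the first choice of $w$ and
$\|A\|_0$ for the second. For the first choice, the following argument is
essentially the one used by Zamarashkin and Osinsky~\cite{ZO18} for skeleton
approximation. For the second, it is close to the analysis of rank testing by
Krauthgamer and Sasson~\cite{KrS03}.

\begin{lem}\label{lem:schur}
Let $A\in\FF^{n\times n}$ and $d>0$. If $W_1(A-B)\ge d$ for every
$B\in\FF^{n\times n}$ of rank less than $r$, then $W_r(A)\ge d^r/(r!)^2$.
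\end{lem}

\begin{proof}
Let $0\le k<r$. We claim that for all sets $I,J\subseteq[n]$ of size $k$,
\begin{equation}\label{eq:schur}
\sum_{i\notin I,\ j\notin J}w\bigl(\det A[I\cup\{i\},J\cup\{j\}]\bigr)
\ge d\cdot w(\det A[I,J]).
\end{equation}
This is trivial if $A[I,J]$ is singular. Otherwise let
$B=A[[n],J]\,A[I,J]^{-1}A[I,[n]]$, with $B=0$ if $k=0$. This matrix has rank $k$
and agrees with $A$ in the rows indexed by $I$ and the columns indexed by $J$.
For $i\notin I$ and $j\notin J$, the Schur complement formula says that
\[
\det A[I\cup\{i\},J\cup\{j\}]=\pm(A-B)_{ij}\det A[I,J].
\]
So the left-hand side of \eqref{eq:schur} equals $W_1(A-B)\,w(\det A[I,J])$,
which proves the claim. Summing \eqref{eq:schur} over $I$ and $J$ gives
$(k+1)^2W_{k+1}(A)\ge d\,W_k(A)$. Since $W_0(A)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $\eta=\eps/(5r)$ and $\delta=\eta^{2r}/(r!)^2$. In each part,
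Lemma~\ref{lem:schur} (with the corresponding $w$ and $d=\eta^2n^2$) gives a
matrix $B\in\FF^{n\times n}$ of rank less than $r$ with $W_1(A-B)<\eta^2n^2$.

(a) Here $\|A-B\|_2\le\eta n$. Let $P$ be the orthogonal projection onto the
column space of $B$. Its entries lie in $\FF$, since either $P=0$ or
$P=Y(Y^*Y)^{-1}Y^*$, where $Y$ consists of a maximal independent set of columns
of $B$ and $Y^*$ is its conjugate transpose. The matrix $H=PAP^T$ is symmetric
and has rank less than $r$. Put $E=A-PA$. Since $PB=B$ and $A^T=A$, we have
\begin{equation}\label{eq:project}
E=(\Id-P)(A-B),\qquad A-H=E+PE^T .
\end{equation}
Multiplying by an orthogonal projection does not increase the Frobenius norm, so
\[
\|A-H\|_1\le n\|A-H\|_2\le2n\|E\|_2\le2\eta n^2\le\eps n^2 .
\]

(b) Here $\|A-B\|_0\le\eta^2n^2$. The matrix $K=B-B^T$ has rank at most $2r-2$,
and since $A$ is symmetric, $\|K\|_0\le2\eta^2n^2$. At most $2\eta n$ rows of
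$K$ have more than $\eta n$ nonzero entries. The other rows are spanned by at
most $2r-2$ of their number, so they are all supported on a common set of at
most $(2r-2)\eta n$ columns. Together, these exceptional row and column indices
form a set $Z\subseteq[n]$ with $|Z|\le2r\eta n$, such that $K_{ij}=0$ for all
$i,j\notin Z$. Obtain $H$ from $B$ by replacing with zeros all rows and columns
indexed by $Z$. Then $H$ is symmetric, has rank less than $r$, and satisfies
\[
\|A-H\|_0\le\eta^2n^2+2|Z|n\le5r\eta n^2=\eps n^2 .\qedhere
\]
\end{proof}

\section{Concluding remarks}

Kwan and Sauermann showed that a symmetric matrix with bounded entries that is
$L_1$-close to a matrix of low rank is also close to a symmetric one, and they
asked in \cite[Section~8]{KS20} whether boundedness is needed. Over $\RR$ and
$\CC$, the identities \eqref{eq:project} show that it is not. Indeed, let $A$ be
symmetric and let $B$ have rank $q$. By Auerbach's lemma (see \cite{Woj91}),
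every $q$-dimensional subspace of a normed space is the image of a projection of
norm at most $q$. Let $P$ be such a projection onto the column space of $B$, for
the $L_1$-norm. Then \eqref{eq:project} still holds for the symmetric matrix
$H=PAP^T$, which has rank at most $q$, and it gives
$\|A-H\|_1\le(q+1)^2\|A-B\|_1$.

We have not improved the exponent $r/(r+2)$. It is conjectured in \cite{JKSW}
that, above some fixed rank, the correct threshold is already $n^{-1+o(1)}$. It
would also be interesting to know whether Theorem~\ref{thm:edit} holds, with the
same exponent, for arbitrary coefficients. Lemma~\ref{lem:close}(b) places no
restriction on the entries, so it would be enough to prove
Lemma~\ref{lem:complex} assuming only that a positive proportion of the
$r\times r$ minors are nonzero.

\end{document}
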